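# The balanced disc is the only integrable body in the body–vortex problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rigid body moves freely in a planar ideal fluid containing one point vortex. We prove that this system is integrable if and only if the body is a disc with its centre of mass at its centre. Every other smooth body has a horseshoe, whatever its mass distribution, the vortex strength and the circulation around it. We also prove that a second vortex destroys the integrability of the balanced disc, except possibly for one ratio of the circulations.

## 1. Introduction

Let the body $B\subset\mathbb C$ be bounded by a $C^\infty$ Jordan curve. Let $\gamma$ be the circulation around it, and $\Gamma\ne0$ that of the vortex. Modulo Euclidean motions, the state consists of the body's velocities and the relative position of the vortex. The phase space is thus $\mathbb R^3\times(\mathbb C\setminus B)$. The energy $H$ and a Casimir $\mathcal C$ are conserved, and integrability requires one more integral.

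**Previous results.** The Hamiltonian structure was found for a disc in [2, 4] and for general shapes in [5, 6]. Vankerschaver, Kanso and Marsden [1] derived it for the disc by symplectic reduction. Borisov and Mamaev [3] proved that the *balanced disc*, whose centre of mass is its centre, is integrable with one vortex.

Chaos was observed numerically for ellipses [6, 7], for unbalanced discs [7, 8], and for the balanced disc with two vortices [4]. The contrast between the disc and the ellipse is singled out in [1]. To my knowledge, non-integrability had not been proved in any of these cases.

We say that the system *has a horseshoe* if the regular part of some level $\{H=h,\ \mathcal C=c\}$ contains a hyperbolic periodic orbit with a transverse homoclinic orbit. This persists on nearby levels and gives compact invariant sets of positive topological entropy.

**Theorem 1.** *For every body other than a balanced disc, every $\Gamma\neq0$ and every $\gamma\in\mathbb R$, the system has a horseshoe.*

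No convexity, genericity or closeness to a disc is assumed.

**Corollary.** *There is a real-analytic first integral independent of $H$ and $\mathcal C$ if and only if the body is a balanced disc.*

*Proof.* For the balanced disc, the angular velocity is such an integral. Otherwise take an analytic local section through the periodic orbit in its level. An integral $F$ is constant on the unstable curve, which accumulates on itself. By analyticity $F$ is constant on the section. The same holds on nearby levels, so $dF\wedge dH\wedge d\mathcal C$ vanishes on an open set, and hence everywhere. ∎

**Theorem 2.** *A balanced disc with two vortices of nonzero strengths $\Gamma_1,\Gamma_2$ has a horseshoe, after elimination of the disc's spin, except possibly when $\Gamma_1=\Gamma_2=-\gamma$.*

In the setting of [1], where $\gamma=0$, this covers every pair of strengths. Neither theorem asserts that every level is chaotic.

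**Method.** If the added mass is isotropic, we place the vortex near the boundary. It then has a separatrix, and a convexity inequality for the enclosed area detects any departure from a circle. If the added mass is anisotropic, we place the vortex far away and make the body tumble according to a prescribed sequence.

The role of separatrix areas comes from adiabatic theory [12]. Constrained minimisation follows Mather [13], and the shooting argument is in the spirit of [14]. Near-wall regimes in fixed domains are studied in [9].

We use smooth dependence of normally hyperbolic invariant manifolds on parameters and Melnikov's formula [11]. We also use the local form of **Katok's theorem** [10]: if a $C^2$ diffeomorphism between open subsets of a surface has a compact invariant set of positive topological entropy, then every neighbourhood of that set contains a hyperbolic periodic orbit with a transverse homoclinic orbit.

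Auxiliary notation is local to each section.

## 2. The equations

The fluid has density one. Write $a\cdot b=\operatorname{Re}\bar ab$ and $a\times b=\operatorname{Im}\bar ab$, regard gradients as complex numbers, and put $g=\Gamma/2\pi$. Choose the unit of length so that the exterior conformal map of $B$ is
$$z=f(\zeta)=\zeta+a_0+a_1\zeta^{-1}+\cdots,\qquad|\zeta|>1 .$$

The body has angle $\theta$, angular velocity $\Omega$, and velocity $V$ in the body frame. Choose the origin of this frame so that the kinetic energy of the body and its potential flow is $\frac12(I\Omega^2+V\cdot MV)$, with $I>0$ and $M$ positive definite. Choose the axes so that $a_1\ge0$. The balanced disc is then exactly the case $f(\zeta)=\zeta$.

The potential flow has stream function $\Omega\psi+V\cdot k$, where
$$k=-i\,(z-a_0-\zeta+1/\bar\zeta),$$
and $\psi$ is harmonic, vanishes at infinity, and equals $-|z|^2/2+\text{const}$ on $\partial B$. Computing the Dirichlet integral of $V\cdot k$ and using $|B|=\pi(1-\sum n|a_n|^2)$ gives
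$$M=m_0+D,\qquad DV=2\pi(V-a_1\bar V),\qquad 0\le a_1<1, \tag{1}$$
where $m_0$ is the body's mass minus $|B|$. So $M$ is scalar exactly when $a_1=0$.

The Kirchhoff–Routh function is
$$W=-\gamma g\log|\zeta|+\frac{\Gamma^2}{4\pi}\log\big((1-|\zeta|^{-2})|f'(\zeta)|\big).$$
Let $\psi_*=\psi+|z|^2/2-\text{const}$ vanish on $\partial B$, and let $\sigma=\Gamma+\gamma$. With the vortex at $z$ in the body frame, put
$$\Psi=\Omega\psi_*-V\times(\zeta-1/\bar\zeta),\qquad P=MV-i\Gamma(\zeta-1/\bar\zeta)-i\sigma a_0,\qquad A=I\Omega-\Gamma\psi_* .$$
The equations of motion [5–7] say that the vortex moves with the regularised fluid velocity and that the total impulses are conserved:
$$\dot z=-i\nabla(\Psi+W/\Gamma),\qquad \dot P=-i\Omega P+i\sigma V,\qquad \dot A=P\times V. \tag{2}$$
The two integrals are $H=\frac12(I\Omega^2+V\cdot MV)+W$ and $\mathcal C=|P|^2+2\sigma A$.

In the variables $Y=e^{i\theta}z$, $p=e^{i\theta}(P+i\Gamma z)$ and $y=I\Omega-\Gamma\psi$, these equations become
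$$\dot\theta=H_y,\quad \dot y=-H_\theta,\quad \dot p=i\gamma H_p+H_Y,\quad \dot Y=-H_p-\tfrac i\Gamma H_Y, \tag{3}$$
$$H=\frac{(y+\Gamma\psi)^2}{2I}+\tfrac12\|e^{-i\theta}p+\Gamma k+i\gamma a_0\|^2+W,\qquad \|\xi\|^2=\xi\cdot M^{-1}\xi .$$

The functions $k$, $\psi$ and $W+\gamma g\log|z|$ are real-analytic in $1/z$ at infinity. With $v=-ig/\bar z$ and a constant $c_\psi$,
$$\Gamma k=Dv+O(|z|^{-2}),\quad \psi=\operatorname{Re}\frac{c_\psi}z+O(|z|^{-2}),\quad W+\gamma g\log|\zeta|=-\tfrac12v\cdot Dv+O(|z|^{-3}). \tag{4}$$

## 3. Isotropic added mass

In this section $a_1=0$. Reflecting the plane and rescaling time, we take $\Gamma=4\pi$.

### 3.1 The boundary layer

Let $s$ be counterclockwise arclength on $\partial B$, $\Pi$ the perimeter, and $d$ the distance to $B$. Write boundary points as $f(e^{i\alpha})$ and put $\ell=ds/d\alpha$. Near the boundary, $W/\Gamma-\log 2d$ is smooth and vanishes at $d=0$. Also
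$$\Psi=-d\,u+O(d^2),\qquad u=\frac{2\,V\times e^{i\alpha}}{\ell}-\Omega u_1(s),\qquad u_1=\partial_d\psi_*|_{d=0}.$$

Replace $(\Omega,V,t)$ by $(\Omega/\eta,V/\eta,\eta t)$ and put $d=\eta\rho$. Equations (2) extend smoothly to $\eta=0$, where they read
$$\dot\Omega=0,\qquad \dot V=-i\Omega V,\qquad \dot s=u-1/\rho,\qquad \dot\rho=-\rho u_s .$$
The integrals $\eta^2(H-4\pi\log\eta)$ and $\eta^2\mathcal C$ also extend smoothly. At $\eta=0$ they fix $\Omega^2$ and $|V|^2$, and they are independent when $\Omega,V\ne0$. So on a joint level, the return map to $\{\arg V=\text{const}\}$ converges in $C^1_{\rm loc}$ to the period map of the limit system. Transverse homoclinic orbits persist, so it suffices to find one in the limit.

Take $\Omega=-\varepsilon$ and $V=-\frac i2e^{i\vartheta}$, and put $w=1/\rho$. The limit system is
$$\dot s=u-w,\quad \dot w=wu_s,\qquad u=U(s,\vartheta)+\varepsilon u_1(s),\quad U=\frac{\cos(\alpha-\vartheta)}{\ell},\quad \vartheta=\vartheta_0+\varepsilon t. \tag{5}$$

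### 3.2 An inequality that detects the circle

Freeze $\vartheta$ and set $\varepsilon=0$. Then $U/w+\log w$ is conserved. Let $m(\vartheta)=\max_sU>0$. We call
$$U/w+\log(w/m)=1$$
the *critical level*. Its equilibria lie over the maximum points of $U$. Elsewhere it has two branches:

- a *fast* branch $w_+>m$, defined for all $s$, on which $\dot s<0$;
- a *slow* branch $w_-<m$, defined where $U>0$, on which $\dot s>0$.

Here $w_-\to0$ as $U\to0$, and we set $w_+=m$ at the equilibria.

Fix a maximum point $s^\circ$ of $\ell$. Let $J(\vartheta)$ be the component of $\{s:U<m\}$ containing $s^\circ$, taken to be empty if $U(s^\circ,\vartheta)=m$. Define
$$S(\vartheta)=\oint\frac{ds}{w_+},\qquad G(\vartheta)=S(\vartheta)+\int_{J(\vartheta)}\Big(\frac1m-\frac1{w_+}\Big)ds .$$

**Lemma 3.** *If $B$ is not a disc, there is $\vartheta_0$ such that $U(\cdot,\vartheta_0)$ has a unique maximum point $s_*$ modulo $\Pi$, and $S(\vartheta_0)<\min G$.*

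*Proof.* If $\ell=|f'|$ were constant on the circle, the maximum principle would give $f'\equiv1$. So $\ell_{\min}<\ell_{\max}$.

We have $m/w_+=E(U/m)$, where $E:(-\infty,1]\to(0,1]$ is the inverse of the increasing concave function $t\mapsto(1+\log t)/t$. Thus $E$ is convex. So is $\tilde E(x)=E(x)-e^{-1}-e^{-2}x$, which is nonnegative and vanishes at $0$. The linear term of $E$ integrates to zero in $S$, so
$$S=\frac1m\Big[\frac\Pi e+\int_0^{2\pi}\ell\,\tilde E\Big(\frac{\cos(\alpha-\vartheta)}{m\ell}\Big)d\alpha\Big].$$
By convexity, $\ell\tilde E(c/\ell)$ is nonincreasing in $\ell$ for fixed $c$. Define the strictly increasing function
$$F(l)=l\,\Pi/e+l^2\int_0^{2\pi}\tilde E(\cos\alpha)\,d\alpha .$$
Then
$$m=1/\ell_{\min}\ \Rightarrow\ S\le F(\ell_{\min}),\qquad m=1/\ell_{\max}\ \Rightarrow\ S\ge F(\ell_{\max}).$$
The first case occurs when $\vartheta$ is a minimum point of $\ell(\alpha)$. Hence $\min S\le F(\ell_{\min})$.

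If $J(\vartheta)\neq\emptyset$, then $G(\vartheta)>S(\vartheta)$. If $J(\vartheta)=\emptyset$, then $U_s=\ell_s=0$ at $s^\circ$. This forces $\alpha(s^\circ)=\vartheta$ and $m=1/\ell_{\max}$, so $G(\vartheta)\ge F(\ell_{\max})$. In both cases $G(\vartheta)>\min S$. Since $G$ is lower semicontinuous, $\min G>\min S$.

Finally, $m$ is Lipschitz. Wherever it is differentiable, every maximum point of $U$ satisfies $e^{i(\alpha-\vartheta)}/\ell=m+im'$, so there is only one. Choose such a $\vartheta_0$ near a minimum of the continuous function $S$. ∎

### 3.3 Noncircular bodies

**Proposition 4.** *If $B$ is not a disc and $\varepsilon>0$ is small, the period map of (5) has a compact invariant set of entropy at least $\log2$.*

*Proof.* Take $\vartheta_0$ and $s_*$ from Lemma 3. Since $G(\vartheta_0)>S(\vartheta_0)$, we have $s^\circ\ne s_*$ modulo $\Pi$. Fix a small $r>0$ such that $U(\cdot,\vartheta_0)>0$ on $[s_*-r,s_*+r]$ and this interval contains no lift of $s^\circ$. Put $T=2\pi/\varepsilon$.

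Let $(k_j)$ be any integer sequence with $k_{j+1}-k_j\in\{0,1\}$. We construct a solution passing through the *windows*
$$|s(jT)-s_*-k_j\Pi|\le r. \tag{6}$$
Constants $C$ below do not depend on $\varepsilon$ or on the sequence.

Call an absolutely continuous path $s(t)$ *admissible* if $w:=u-\dot s>0$ almost everywhere. Its *action* is $\int-\log(w/m)\,dt$. We have
$$-\log\frac wm=\mathcal E+\frac{\dot s-\varepsilon u_1}m,\qquad \mathcal E=\Big(\frac wm-1-\log\frac wm\Big)+\Big(1-\frac Um\Big)\ge0. \tag{7}$$

**Step 1: bounds.** We first show that any points of consecutive windows can be joined by an admissible path with $w\le C$ and action at most $C$.

Choose lifted maximum points $\hat s(\vartheta)$ of $U$ with $|\alpha-\vartheta|<\pi/2$. They satisfy $\cos(\alpha-\vartheta)\ge\ell_{\min}/\ell_{\max}$. They are nondecreasing in $\vartheta$, because $\partial_\alpha\partial_\vartheta\log U>0$. Over one period they advance by $\Pi$.

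Interpolate $\hat s(\vartheta(t))$ linearly, using time steps whose lengths are large but bounded independently of $\varepsilon$. Then $w$ is bounded above and away from zero. A step with increment $\Delta\hat s$ has action $O(\Delta\hat s+\varepsilon)$, so the total is $O(1)$. Adjusting the endpoints costs $O(1)$. So does inserting one rapid negative turn when $k_{j+1}=k_j$.

Next, $u<0$ on the curves $\alpha-\vartheta\in\pi+2\pi\mathbb Z$, so admissible paths cross them only downwards. Hence $|s(t)-s(jT)|\le C$ between consecutive windows, and integration by parts gives $\int\dot s/m\,dt=O(1)$. By (7), a path with action at most $C$ on this period satisfies
$$\int_{jT}^{(j+1)T}\mathcal E\,dt\le C. \tag{8}$$

**Step 2: minimisers.** On $[-NT,NT]$, fix the endpoints at the centres of their windows and impose (6). Minimise the action plus $\int((w-w_0)_+)^2dt$, where $w_0$ is a large constant. The function $L(w)=-\log w+((w-w_0)_+)^2$ is convex and grows quadratically. A minimiser therefore exists by weak compactness in $L^2$. By Step 1 it satisfies (8) on each period, with $C$ independent of $w_0$.

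Regard $w$ as a control in $\dot s=u-w$, and vary it on the sets $\{1/n<w<n\}$ while keeping the endpoints of a period fixed. The Lagrange multiplier rule gives
$$L'(w(t))=\text{const}\cdot\exp\Big(-\int^tu_s\Big).$$
By (8), every unit time interval contains points with $C^{-1}\le w\le C$. So $L'(w)$ lies everywhere between two negative constants independent of $w_0$. For $w_0$ large, this gives $C^{-1}\le w\le C<w_0$ throughout.

Thus the minimiser solves (5) on each period. The same argument works across $jT$ whenever (6) is strict.

Now let $\varepsilon\to0$. Time translates of minimisers have subsequences converging locally to frozen solutions, possibly with a corner at a window. By (8), these limits lie on the critical level. Each limiting half-orbit is an equilibrium or converges monotonically to one. On the critical level $-\log(w/m)=\dot s/w$, so the action is $\int ds/w$.

**Step 3: the constraints are strict for small $\varepsilon$.** Suppose instead that equality holds in (6) at some time $jT$, along a sequence $\varepsilon\to0$. Translate so that $k_j=0$. The maximum at $\vartheta_0$ is unique, and a slow arc cannot cross $\{U\le0\}$. So the limit around $jT$ is one of the following:

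- (a) an excursion from $s_*$ to $s_*\pm r$ and back, using one branch in each direction;
- (b) a full fast loop, from $s_*$ to $s_*-\Pi$ or from $s_*+\Pi$ to $s_*$.

We will replace limiting arcs by other frozen paths between equilibria. Each replacement is made on a time interval of length $2T_1$. We extend the new path by resting at its end equilibria, at zero cost, and join it to the old one in unit time. If first $\varepsilon\to0$ and then $T_1\to\infty$, the result is admissible and the error in the action tends to zero.

In case (a), the excursion has action $\int(1/w_--1/w_+)\,|ds|>0$. Resting at $s_*$ is cheaper, a contradiction.

In case (b), suppose the loop ends at $s_*-\Pi$. The other case is symmetric, using the preceding period. Before time $(j+1)T$ the path must climb at least to $s_*-r$. So it passes a lift of $s^\circ$ with $\dot s\ge0$, at some time $t^\circ$.

The distance from $t^\circ$ to both ends of the period tends to infinity. Indeed, a limiting half-orbit at a window either stays in that window or has $\dot s<0$.

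Pass to a subsequence with $\vartheta(t^\circ)\to\vartheta^\circ$ modulo $2\pi$. The limit around $t^\circ$ is either rest at $s'=s''=s^\circ$, or the slow arc across $J(\vartheta^\circ)=(s',s'')$. Its action is at least $(s''-s')/m$.

Compare it with the frozen path from $s'+\Pi$ down to $s''$ that has $w=w_++\eta$, for small $\eta>0$. This path takes time at most $\Pi/\eta$, and along it $-\log(w/m)=\dot s/w_++O(\eta^2)$. Its action is therefore
$$-S(\vartheta^\circ)+\int_{s'}^{s''}\frac{ds}{w_+}+O(\eta).$$

Now remove the loop at $jT$, raise the intervening part of the minimiser by $\Pi$, and use this comparison path near $t^\circ$. All constraints still hold. The action changes by at most $S(\vartheta_0)-G(\vartheta^\circ)$ plus an arbitrarily small error. This is negative by Lemma 3, a contradiction.

**Step 4: conclusion.** Fix a small $\varepsilon$ and let $N\to\infty$. Every sequence $(k_j)$ is realised by a complete solution with $C^{-1}\le w\le C$. Modulo $\Pi$, the initial values of all such solutions form a compact invariant set. The increments $k_{j+1}-k_j$ map it continuously onto the full two-shift. ∎

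With Katok's theorem and §3.1, this proves Theorem 1 for noncircular bodies with $a_1=0$.

### 3.4 The unbalanced disc

On the cylinder, the Hamiltonian $\mathcal K_*=\rho\cos\beta-\log\rho$ has a saddle at $(\beta,\rho)=(0,1)$ with a homoclinic loop in $\rho<1$. Let $S_0>0$ be the area under this loop.

**Lemma 5.** *Consider a smooth Hamiltonian*
$$\mathcal K_0(\beta,\rho;\varepsilon)+\varepsilon_1\mathcal K_1(\beta,\rho,x;\varepsilon),\qquad \dot x=\varepsilon_2,$$
*periodic in $\beta$ and $x$. Suppose that at $\varepsilon=0$ we have $\mathcal K_0=\mathcal K_*$ and, up to terms independent of $x$,*
$$\mathcal K_1=b(x)\rho\cos\beta+b_1(x)\rho\sin\beta+b_2(x)\mathcal K_*+b_3(x).$$
*If $b$ has a nondegenerate critical point, then for small $\varepsilon$ and small nonzero $\varepsilon_1,\varepsilon_2$ there is a hyperbolic periodic orbit with a transverse homoclinic orbit.*

*Proof.* When all three parameters vanish, the saddles form a normally hyperbolic circle of equilibria. The signed distance $\mathcal D(x;\varepsilon,\varepsilon_1,\varepsilon_2)$ between the stable and unstable manifolds of its continuation, measured at $\beta=\pi$, is $C^5$ for small parameters.

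If $\varepsilon_1=0$ or $\varepsilon_2=0$, energy is conserved and $\mathcal D=0$. Hence $\mathcal D=\varepsilon_1\varepsilon_2\mathcal D_1$, with $\mathcal D_1$ of class $C^3$. By Melnikov's formula, $\mathcal D_1(x;0,0,0)$ is a nonzero constant times
$$\partial_x\int\big[\mathcal K_1(\text{loop}(t),x)-\mathcal K_1(\text{saddle},x)\big]dt .$$
Along the loop, $\rho\cos\beta-1=\rho\dot\beta$ and $\rho\sin\beta=\dot\rho$. So this expression equals $-S_0b'(x)$, whose simple zero persists. ∎

For an unbalanced disc, take $f=\zeta+a_0$ with $a_0>0$. Then $u_1=1+2a_0\cos s$. In the variable $\beta=s-\vartheta$, system (5) has Hamiltonian
$$\mathcal K_*+2\varepsilon a_0\rho\cos(\beta+\vartheta).$$
Lemma 5 applies with $x=\vartheta$ and $b=2a_0\cos x$. This completes the case $a_1=0$.

## 4. A shooting lemma for a pendulum

Let $q=(\varphi,y)$, with $\varphi$ an angle. Consider Hamiltonians $\mathcal H(q,r,x)$ depending on $\varepsilon\to0$, with equations
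$$\dot\varphi=\mathcal H_y,\quad\dot y=-\mathcal H_\varphi,\quad\dot x=\lambda\mathcal H_r,\quad\dot r=-\lambda\mathcal H_x,\qquad0<\lambda=\lambda(\varepsilon)\le1 .$$
All estimates are uniform for bounded $x$ and $y$. We make four assumptions.

**(F1)** $\mathcal H$ converges in $C^\infty_{\rm loc}$. At $r=1$ the limit is $y^2/2I-\frac\nu2\sin^2\varphi+\text{const}$, with $\nu>0$.

For $r$ near 1, $\mathcal H(\cdot,r,x)$ then has two saddles $q_0(r,x)$ and $q_1(r,x)$, labelled in either order. Let $h_0,h_1$ be their critical values.

**(F2)** There are positive $\delta,\omega\to0$ with $\delta/\omega\to0$ and $\omega\log\delta\to0$, such that $\lambda\mathcal H_x=O(\delta)$ with all derivatives, and $\lambda\partial_rh_j=\omega(1+o(1))$ for $r=1+o(1)$.

We work on a level $\mathcal H=h_0(1,x_*)$, in the region $r=1+O(\delta/\omega)$. Put $e_j=(\mathcal H-h_j)/\delta$.

Orbits there cross $\cos\varphi=0$ transversally. A *flip* is the time interval of length $2L$ centred at a crossing. Here $L\to\infty$ so slowly that, on a time interval of length $6L$, the orbit is asymptotic to a separatrix of the limiting pendulum. A *stay* is the interval between consecutive flips. Stays alternate between $o(1)$-neighbourhoods of $q_0$ and $q_1$.

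**(F3)** There are constants $\Delta_\varepsilon$ with $e_1-e_0=\Delta_\varepsilon+O(1)$. When $e_0=O(1)$, a flip from $q_j$ to $q_{1-j}$ has the effect
$$x^{\rm after}=x-K_0+o(1),\qquad e_{1-j}^{\rm after}=e_j+\kappa_j(x)+(-1)^j\Delta_\varepsilon+o(1).$$
The functions $\kappa_j$ are real-analytic and independent of $\varepsilon$. Either $K_0>0$, and we put $\Lambda=2K_0$; or $K_0=0$ and $x$ is an angle, and we put $\Lambda=2\pi$.

**(F4)** The function $\kappa(x)=\kappa_0(x)+\kappa_1(x-K_0)$ satisfies $\kappa(x_*)=0$ and $\kappa'(x_*)\,\kappa_1'(x_*-K_0)>0$.

**Lemma 6.** *Under (F1)–(F4), this level contains a horseshoe for arbitrarily small $\varepsilon$.*

*Proof.* **Step 1: stays.** The $r$- and $x$-derivatives of $\mathcal H-h_j$ vanish at $q_j$, and
$$\delta\dot e_j=\lambda\big[\partial_rh_j\,\partial_x(\mathcal H-h_j)-\partial_xh_j\,\partial_r(\mathcal H-h_j)\big].$$
So (F2) gives
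$$\dot r,\ \dot q_j=O(\delta),\qquad \dot e_j=O(|q-q_j|),\qquad \dot x=\omega(1+o(1))+O(|q-q_j|).$$

During a stay, $\xi=q-q_j$ solves $\dot\xi=(A_0+o(1))\xi+O(\delta)$ for a hyperbolic matrix $A_0$. On any part $[t_1,t_2]$ of the stay, variation of constants gives, for some $c_0>0$,
$$|\xi(t)|\le o(1)\big(e^{-c_0(t-t_1)}+e^{-c_0(t_2-t)}\big)+O(\delta).$$
Hence over a time $\tau=O(1/\omega)$ within a stay, $e_j$ changes by $o(1)$ and $x$ increases by $\omega\tau+o(1)$.

If $|e_j|$ is bounded away from zero, then $|\xi|\ge\text{const}\cdot\sqrt\delta$. The stay then lasts $O(|\log\delta|)$, and $x$ changes by $o(1)$. Call such a stay *short*. During it, $q$ remains in one of the four sectors cut out by $\mathcal H(\cdot,r,x)=h_j$. So the pendulum passes over the saddle if $e_j>0$, and turns back if $e_j<0$.

**Step 2: constants.** Pass to a sequence with $\Delta_\varepsilon\to\Delta\in[-\infty,\infty]$. If $\Delta$ is finite, absorb $(-1)^j\Delta$ into $\kappa_j$. Otherwise regard $\kappa_0$ as infinite. In both cases $\kappa$ is unchanged.

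Unless $\kappa_0\equiv0$, choose $x_1\in(x_*-\Lambda,x_*)$ with $\kappa_0(x_1)\ne0$. If $\kappa_0(x_*)\ne0$, choose it so that $\kappa_0$ has no zero on $[x_1,x_*]$. Then take $\eta>0$ small compared with $\Lambda$ and with the distances from $x_1$ to $x_*-\Lambda$ and $x_*$. We can arrange that:

- $\kappa(x_*\pm\eta)$ have opposite signs;
- if $\kappa_0(x_*)\ne0$, then $\kappa_0$ has no zero on $[x_1,x_*+2\eta]$;
- if $\kappa_0(x_*)=0$, then $\kappa_1(x_*\pm\eta-K_0)$ has the sign of $\kappa(x_*\pm\eta)$, by (F4).

Let $c>0$ be less than a third of the absolute values of all the values of $\kappa,\kappa_0,\kappa_1$ just required to be nonzero.

A *good arc* is a path of solutions, each at the beginning of a stay at $q_0$, such that
$$|x-(x_*-\Lambda)|\le2\eta,\qquad|e_0|\le c,$$
with $e_0=c$ at one end and $e_0=-c$ at the other. By (F2), we obtain one by varying $r$ at the preceding crossing. Also by (F2) and energy conservation, $r=1+o(1)$ on a good arc implies $r=1+O(\delta/\omega)$ with a uniform constant. So errors in $r$ do not accumulate under iteration.

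**Step 3: stretching.** We claim that each good arc contains two subarcs that become good arcs after two flips. On one the pendulum passes $q_0$, and on the other it turns back.

Let $x'$ be the value of $x$ at the end of the stay at $q_0$. Let $x''-K_0$ be its value at the end of the following stay at $q_1$. By transversality of the crossings, these are continuous along the arc as long as they remain bounded. Moreover $x''\ge x'-o(1)$.

At both ends of the arc the first stay is short, and the two outcomes differ. The outcome cannot change while $x'$ remains at most $x_*+2\eta$. Starting from either end, we therefore find a subarc, with the outcome of that end, on which $x'$ runs through $[x_1,x_*+2\eta]$. If $\kappa_0\equiv0$, start this subarc at the end of the arc instead.

At the start of this subarc $|e_1|\ge c/2$, so $x''=x'+o(1)<x_*-\eta$. Restrict further to a subarc on which $x''$ runs through $[x_*-\eta,x_*+\eta]$.

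The next stay at $q_0$ begins at $x=x''-2K_0+o(1)$. This lies in the required interval, modulo $2\pi$ if $K_0=0$. For the new value of $e_0$ there are two possibilities.

- If $|e_1|>c$, the stay at $q_1$ is short, and $e_0^{\rm new}=e_0+\kappa(x'')+o(1)$.
- If $|e_1|\le c$, which can happen only when $\kappa_0(x_*)=0$, then $e_0^{\rm new}=e_1+\kappa_1(x''-K_0)+o(1)$.

Either way, at $x''=x_*\pm\eta$ the number $e_0^{\rm new}$ has the sign of $\kappa(x_*\pm\eta)$ and modulus greater than $c$. One more restriction gives a good arc, proving the claim.

**Step 4: conclusion.** By nested compactness, every sequence of passes and turns at $q_0$ is realised. The realising orbits stay in a fixed compact region, with return times $O(1/\omega)$ to the section $\cos\varphi=0$. On that section, the set of all forward orbits with these bounds is compact and factors onto the one-sided two-shift. So does the intersection of its forward images, which is invariant. Katok's theorem applies. ∎

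## 5. Anisotropic added mass

Now let $a_1>0$, so that $M$ has eigenvalues $M_1<M_2$. Put
$$\nu=\frac1{M_1}-\frac1{M_2},\qquad \mu(\varphi)=\|e^{-i\varphi}\|^2=\frac1{M_1}-\nu\sin^2\varphi,\qquad K=2\sqrt{\nu I}.$$
Along every separatrix of the pendulum in (F1), $\nu\int\sin^2\varphi\,dt=K$.

### 5.1 The case $\gamma=0$

With $Q=Y+ip/2\Gamma$, system (3) is canonical for the one-form $y\,d\theta-p\cdot dQ$. Make the canonical substitution
$$p\mapsto p+\nabla_QF,\qquad y\mapsto y-F_\theta,\qquad F=-m_0g\arg Q+\Gamma\operatorname{Im}(c_\psi e^{i\theta}/Q).$$
By (1) and (4), with $v=-ig/\bar Q$,
$$H=\frac{y^2}{2I}+\tfrac12\|e^{-i\theta}p\|^2+p\cdot v+\tfrac12m_0|v|^2+O_3 .$$
The remainder is rotation invariant, real-analytic, and of order at least three in $(y,p,1/Q)$.

Write $p=Re^{i\chi}$, $Q=e^{i\chi}(-x+ib)$ and $\varphi=\theta-\chi$. Up to an exact form, the one-form becomes $y\,d\varphi+R\,dx+N\,d\chi$. Here $N=y+bR$ equals $\mathcal C/2\Gamma$ up to a constant.

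Put $R=\varepsilon r$, replace $y$ by $\varepsilon y$, and rescale time. Then $\mathcal H=H/\varepsilon^2$ has the form of §4 with $\lambda=1$:
$$\mathcal H=\frac{y^2}{2I}+\frac{r^2\mu(\varphi)}2+\frac{r^2(gN+m_0g^2/2)}{N^2+\varepsilon^2r^2x^2}+\varepsilon\mathcal H_1(q,r,\varepsilon x,\varepsilon,N),$$
with $\mathcal H_1$ analytic.

The function $n(N)=1/M_1+2g/N+m_0g^2/N^2$ has a simple real zero $N_0\ne0$, because $m_0<M_1$ by (1). Choose $N$ near $N_0$ with $n(N)=\sqrt\varepsilon$. Set $\omega=\sqrt\varepsilon$ and $\delta=\varepsilon^2$. For $r=1+o(1)$,
$$\partial_rh_j=\omega r+O(\varepsilon),\qquad \partial_xh_j=\delta\,(ax+c_j+o(1)),\qquad a=\frac1{M_1N_0^2},$$
with constants $c_j$. So (F1) and (F2) hold.

During a flip, $\dot x=-\nu r\sin^2\varphi+O(\omega)$, so $K_0=K$. The change in $r$ is $O(L\delta)$, which changes $h_j$ by $o(\delta)$. Also $\partial_r(h_0-h_1)=O(\varepsilon)$ and $r-1=O(\varepsilon^{3/2})$. Hence (F3) holds with $\Delta_\varepsilon=(h_0-h_1)(1,0)/\delta$ and
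$$\kappa_j(x)=\tfrac a2\big(x^2-(x-K)^2\big)+c_jx-c_{1-j}(x-K).$$

These functions are affine, and their slopes add up to $2aK>0$. Label the saddles so that $\kappa_1'>0$. Then $\kappa$ has a zero satisfying (F4), and Lemma 6 applies.

### 5.2 A reduction for $\gamma\ne0$

This reduction applies to (3) for any rotation-invariant Hamiltonian. With $Q=Y-ip/\gamma$ in place of $Y$, the last two equations become
$$\dot p=i\gamma H_p,\qquad\dot Q=-i(\Gamma^{-1}+\gamma^{-1})H_Q .$$
Put
$$p=Re^{i\chi},\qquad Q=|Q|e^{i(\chi-x)},\qquad\varphi=\theta-\chi,\qquad J=\frac{R^2}{2\gamma}+y .$$
Then $|Q|^2-2(\Gamma^{-1}+\gamma^{-1})J$ is conserved. For our system it equals $-\mathcal C/\gamma\Gamma$ up to a constant. On its levels, $(\varphi,y)$ and $(x,J)$ are canonical pairs.

Write $J=r/(2\gamma\varepsilon^2)$, and choose the level on which $|Q|=1/(2|\gamma|\varepsilon)$ at $r=1$. Then $\varepsilon e^{-i\chi}Y$ is an analytic function of $(r,\varepsilon^2y,x)$. Its value at $(1,0,x)$ is
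$$\hat Y=\frac{e^{-ix}}{2|\gamma|}+\frac i\gamma\ne0 .$$
Put $\hat v=-ig\hat Y/|\hat Y|^2$ and
$$\Phi(x)=\operatorname{Re}\hat v-\gamma g\log|\hat Y|=\frac{\gamma g}2\Big(1+\frac3{4\gamma^2|\hat Y|^2}-\log|\hat Y|^2\Big). \tag{9}$$
The last expression has nonzero derivative with respect to $|\hat Y|^2=(\frac54-\operatorname{sgn}\gamma\,\sin x)/\gamma^2$. So $\Phi$ has a nondegenerate critical point at $x=\pi/2$.

### 5.3 The case $\gamma\ne0$

By reflection assume $\gamma>0$. Replace $y$ by $y/\varepsilon$ and rescale time. Up to a constant, $\mathcal H=\varepsilon^2H$ is analytic in $\varepsilon$ and has the form of §4 with $\lambda=2\gamma\varepsilon$:
$$\mathcal H=\frac{y^2}{2I}+\frac{r\mu(\varphi)}2+\varepsilon\mathcal H_1(q,r)+\varepsilon^2\mathcal H_2(q,r,x)+O(\varepsilon^3).$$
So (F1) and (F2) hold with $\delta=\varepsilon^3$ and $\omega=\gamma\varepsilon/M_1$. During a flip $x$ changes by $o(1)$, so $K_0=0$.

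By (1) and (4), at $r=1$ and up to terms independent of $x$,
$$\mathcal H_2=\frac{\Gamma y}I\operatorname{Re}\frac{c_\psi e^{i\varphi}}{\hat Y}+\Phi-m_0\big(\mu\operatorname{Re}\hat v+\nu\sin\varphi\cos\varphi\operatorname{Im}\hat v\big).$$
At both limiting saddles this equals $h(x):=\Phi-(m_0/M_1)\operatorname{Re}\hat v$. Thus $e_1-e_0$ is constant up to $O(1)$ when $r=1+O(\varepsilon^2)$.

If also $e_0=O(1)$, then
$$r-1=-2M_1\varepsilon^2\big(h(x)-h(x_*)\big)+O(\varepsilon^3).$$
Substituting this in the Taylor expansion of $h_0-h_1$ gives $e_1-e_0=\Delta_\varepsilon+w_1(x)+o(1)$, with $w_1$ analytic.

During a flip, each $e_j$ changes by
$$\frac\gamma{M_1}\int\partial_x\big(\mathcal H_2-M_1\mu h\big)\,dt+o(1),$$
integrated along the separatrix at fixed $x$. On the separatrix,
$$\mathcal H_2-M_1\mu h=\Gamma\dot\varphi\operatorname{Re}\frac{c_\psi e^{i\varphi}}{\hat Y}-m_0\nu\sin\varphi\cos\varphi\operatorname{Im}\hat v+M_1\nu\sin^2\varphi\;\Phi .$$
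The first term is the time derivative of a periodic function of $\varphi$. Its integral depends only on the starting saddle, and has opposite values for the two saddles. The second term integrates to zero, and the third to $M_1K\Phi$.

Therefore (F3) holds with
$$\kappa_j=\gamma K\Phi'+(-1)^jw_2(x)$$
for an analytic function $w_2$. Then $\kappa=2\gamma K\Phi'$ has a simple zero at $x_*=\pi/2$. At least one of the numbers $\kappa_j'(x_*)$ has the sign of their sum. Labelling the saddles accordingly gives (F4), and Lemma 6 applies.

This completes the proof of Theorem 1. ∎

## 6. The balanced disc with two vortices

Label the vortices so that $\gamma'=\gamma+\Gamma_1\ne0$, and normalise $\Gamma_1=4\pi$. Let $Y_1,Y_2$ be their positions relative to the centre. In our variables, the equations of [4] are
$$\dot p=i\gamma H_p+H_{Y_1}+H_{Y_2},\qquad\dot Y_j=-H_p-\tfrac i{\Gamma_j}H_{Y_j},$$
$$H=\frac1{2M}\Big|p-\sum_j\frac{i\Gamma_j}{\bar Y_j}\Big|^2+\sum_jW_j(Y_j)-\frac{\Gamma_1\Gamma_2}{2\pi}\log\frac{|Y_1-Y_2|}{|1-1/(Y_1\bar Y_2)|},$$
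where $W_j$ is $W$ with $\Gamma=\Gamma_j$.

Put
$$p'=p-i\Gamma_1Y_1,\qquad\theta=\arg Y_1,\qquad y=-\tfrac{\Gamma_1}2(|Y_1|^2-1).$$
Then $(\theta,y,p',Y_2)$ satisfies (3), with $(\gamma',\Gamma_2)$ in place of $(\gamma,\Gamma)$. Apply §5.2 with these constants, and set
$$|Y_1|^2=1+\varepsilon M\rho,\qquad\beta=\varphi-\frac\pi2,\qquad J=\frac1{2\gamma'\varepsilon^2}+j .$$

Let $v=-i\Gamma_2/(2\pi\bar Y_2)$ and $w=Y_1-1/\bar Y_1$. The last term of $H$ equals
$$-\frac{\Gamma_1\Gamma_2}{2\pi}\log|Y_2|-\Gamma_1\,v\cdot iw+O(\varepsilon^3).$$
Together with the kinetic energy, this gives the coupling term $\Gamma_1\,iw\cdot(p'-m_0v)/M$, where $m_0=M-2\pi$.

Put $h=\Phi-(m_0/M)\operatorname{Re}\hat v$. Since $\varepsilon R=1+\gamma'\varepsilon^2j+O(\varepsilon^3)$, we obtain, up to a constant,
$$\begin{aligned}H={}&\frac{\gamma'j}M+h(x)-4\pi\mathcal K_0(\beta,\rho;\varepsilon)\\&-4\pi\varepsilon^2\big[(\gamma'j-m_0\operatorname{Re}\hat v)\rho\cos\beta+c_1(x)\rho\sin\beta+c_2(x)j+c_3(x)\big]+O(\varepsilon^3).\end{aligned}$$
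All terms are smooth, and $\mathcal K_0=\mathcal K_*$ at $\varepsilon=0$.

On the zero level of this expression, solve for $j$. To leading order, $\gamma'j=4\pi M\mathcal K_*-Mh$. Now use $2x/(\gamma'\varepsilon)$ as time. Since $y=-2\pi\varepsilon M\rho$, the pair $(\beta,\rho)$ evolves under the Hamiltonian
$$\frac{\gamma'j+Mh}{4\pi M}=\mathcal K_0+\varepsilon^2\mathcal K_1 .$$
Here $\mathcal K_1$ has the form required in Lemma 5, with
$$b=-Mh-m_0\operatorname{Re}\hat v=-M\Phi .$$
By (9), $b$ has a nondegenerate critical point. Lemma 5, with $\varepsilon_1=\varepsilon^2$ and $\varepsilon_2=\gamma'\varepsilon/2$, proves Theorem 2. ∎

## References

1. J. Vankerschaver, E. Kanso, J. E. Marsden, *The geometry and dynamics of interacting rigid bodies and point vortices*, arXiv:0810.1490.
2. B. N. Shashikanth, J. E. Marsden, J. W. Burdick, S. D. Kelly, *The Hamiltonian structure of a two-dimensional rigid circular cylinder interacting dynamically with N point vortices*, Phys. Fluids 14 (2002).
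3. A. V. Borisov, I. S. Mamaev, *An integrability of the problem on motion of cylinder and vortex in the ideal fluid*, Regul. Chaotic Dyn. 8 (2003), 163–166.
4. A. V. Borisov, I. S. Mamaev, S. M. Ramodanov, *Motion of a circular cylinder and n point vortices in a perfect fluid*, Regul. Chaotic Dyn. 8 (2003), 449–462.
5. B. N. Shashikanth, *Poisson brackets for the dynamically interacting system of a 2D rigid cylinder and N point vortices: the case of arbitrary smooth cylinder shapes*, Regul. Chaotic Dyn. 10 (2005).
6. A. V. Borisov, I. S. Mamaev, S. M. Ramodanov, *Dynamic interaction of point vortices and a two-dimensional cylinder*, J. Math. Phys. 48 (2007), 065403.
7. J. Roenby, H. Aref, *Chaos in body–vortex interactions*, Proc. R. Soc. A 466 (2010); *Chaotic dynamics of a body–vortex pair*, J. Fluids Struct. 27 (2011).
8. I. S. Mamaev, I. A. Bizyaev, *Dynamics of an unbalanced circular foil and point vortices in an ideal fluid*, Phys. Fluids 33 (2021).
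9. J. Féjoz, Q. Wang, *On the dynamics of two vortices in a domain*, arXiv:2611.37638.
10. A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51 (1980). See also A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Supplement, §S.5, and Z. Lian, L.-S. Young, *Lyapunov exponents, periodic orbits and horseshoes for mappings of Hilbert spaces*, Ann. Henri Poincaré 12 (2011).
11. N. Fenichel, *Persistence and smoothness of invariant manifolds for flows*, Indiana Univ. Math. J. 21 (1971); J. Guckenheimer, P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields*, §4.5.
12. A. I. Neishtadt, *Passage through a separatrix in a resonance problem with a slowly-varying parameter*, J. Appl. Math. Mech. 39 (1975); T. J. Kaper, S. Wiggins, *Lobe area in adiabatic Hamiltonian systems*, Physica D 51 (1991).
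13. J. N. Mather, *Variational construction of connecting orbits*, Ann. Inst. Fourier 43 (1993).
14. S. P. Hastings, J. B. McLeod, *Chaotic motion of a pendulum with oscillatory forcing*, Amer. Math. Monthly 100 (1993); J. Kennedy, J. A. Yorke, *Topological horseshoes*, Trans. Amer. Math. Soc. 353 (2001).
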